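\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\IH}{\mathbb{H}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\sArea}{\mathrm{sArea}}
\newcommand{\scl}{\mathrm{scl}}

\begin{document}

\title{Flow Lines and the Smallest 1-form Laplacian Eigenvalue on Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
By Cheeger's inequality \cite{Cheeger}, a closed Riemannian manifold whose Laplacian on functions has a small positive eigenvalue contains a small separating hypersurface. Lipnowski and Stern \cite{LS} found a counterpart for 1-forms on closed hyperbolic manifolds: a small coexact eigenvalue forces a short closed geodesic whose multiples bound only surfaces of large area.

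We give a one-page proof of their theorem. A coexact 1-form is dual to a volume preserving vector field. Follow this field from a point $x$ for a fixed time, and join both ends of the resulting arc to a basepoint. On averaging over $x$ the joining paths cancel, so the form is \emph{exactly} an average of loops. Applying Stokes' theorem to these loops proves the result.

\subsection{Main results}
Throughout, $M=\Gamma\backslash\IH^n$ is a closed hyperbolic manifold and $\lambda=\lambda_1^1(M)_{d^\ast}$ is the least eigenvalue of the Laplacian on its coexact 1-forms. Write $\ell(\gamma)$ for the translation length of $\gamma\in\Gamma$ and $[\gamma]$ for its class in $H_1(M,\IQ)$. Choose $q_0\in\IH^n$, and use the same name for its image in $M$. Loops are piecewise smooth and based at $q_0$, and $|c|$ is the length of $c$.

If $[\gamma]=0$, the \emph{stable area} $\sArea(\gamma)$ is the infimum of $\mathrm{area}(S)/m$ over all $m\geq1$ and all oriented surfaces $S\to M$ bounding the geodesic loop that represents $\gamma^m$. For $0<L\leq\infty$ put
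\begin{equation}\label{ratio}
R(L):=\sup\left\{\frac{\sArea(\gamma)}{\ell(\gamma)}:\ \gamma\neq1,\ [\gamma]=0,\ \ell(\gamma)\leq L\right\},
\end{equation}
with $\sup\emptyset=0$. Let $C$ be any constant such that
\begin{equation}\label{defC}
\|\omega\|_\infty\leq C\|\omega\|_2\quad\text{for all 1-forms and 2-forms $\omega$ with }\Delta\omega=\lambda\omega.
\end{equation}
Necessarily $C\sqrt{\vol(M)}\geq1$. One can choose $C$ in terms of $n$, a lower bound for $\inj(M)$ and an upper bound for $\lambda$; see \S\ref{supnorms}.

The main theorem of Lipnowski and Stern \cite[Theorem 1.3]{LS} concerns finite covers $M$ of a fixed manifold $M_0$ with $b_1(M)=0$. With one dropped factor restored (Remark \ref{factor}), it reads
\begin{equation}\label{LSbound}
\frac1{\sqrt\lambda}\leq C^2\,V\big(2\pi+D\cdot R(D)\big)+\frac C2\sqrt{\vol(M)},
\end{equation}
where $V\leq V_{M_0}\vol(M)$ and $D\leq D_{M_0}\diam(M)$. We prove a sharper bound, which does not involve a covering.

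\begin{theorem}[Upper Bound for $\frac1\lambda$ by Short Geodesics]\label{upper}
If $b_1(M)=0$, then
$$\frac1{\sqrt\lambda}\leq 3C\sqrt{\vol(M)}\,\Big(1+R\big(3\,\diam(M)\big)\Big).$$
\end{theorem}

Since $C\sqrt{\vol(M)}\leq C^2\vol(M)$, this gives \eqref{LSbound} with
$$V=\max\{1,\diam(M_0)^{-1}\}\cdot\vol(M),\qquad D=3\,\diam(M).$$
In \cite{LS}, the numbers $V$ and $D$ are read off from a fundamental domain. Appendix \ref{faces} obtains \eqref{LSbound} for exactly those numbers as well.

\begin{remark}\label{factor}
The arXiv version of \cite{LS} displays the inequality as
\begin{equation}\label{printed}
\frac1{\sqrt\lambda}\leq C^2\big(2\pi V+D\cdot R(D)\big)+\frac C2\sqrt{\vol(M)}.
\end{equation}
The argument given there does not yield this form. In \cite[Proposition 3.4]{LS} the factor $V=\vol(\partial F)$ multiplies the periods of the eigenform, and it is lost in passing to the corollary that follows. Rudd \cite{Rudd1} likewise quotes the theorem with a power of the volume multiplying the isoperimetric term. We therefore take \eqref{LSbound} to be the theorem. For normal covers, the case used in \cite{LS} for torsion growth, Theorem \ref{normal} does recover \eqref{printed}. We do not prove \eqref{printed} for non-normal covers, and know of no proof of it.
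\end{remark}

If geodesics of all lengths are allowed, the hypothesis on $b_1(M)$ can be removed.

\begin{theorem}[Upper Bound for $\frac1\lambda$ for Arbitrary $b_1(M)$]\label{upperbetti}
For every $M$,
$$\frac1{\sqrt\lambda}\leq C\sqrt{\vol(M)}\,\big(1+R(\infty)\big).$$
\end{theorem}

This extends the regulator-independent bound \cite[Theorem 1.4]{LS} from $n=3$, $b_1(M)=1$ to all $n$ and $b_1(M)$, and removes its factors $1-E$ and $D^2\vol(M)^\delta$.

The converse inequality also has a short proof. Let $\scl(\gamma)=\inf_m\mathrm{cl}(\gamma^m)/m$ be the stable commutator length, where $\mathrm{cl}(g)$ is the least number of commutators with product $g$. (The normalization in \cite{LS} differs by a factor of 2.)

\begin{theorem}[Lower Bound for $\frac1\lambda$]\label{lower}
There is a constant $B$, depending only on $n$ and a lower bound for $\inj(M)$, such that every $\gamma\neq1$ with $[\gamma]=0$ satisfies
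$$\frac{\scl(\gamma)}{\ell(\gamma)}\leq B\left(1+\sqrt{\frac{\vol(M)}{\lambda}}\right).$$
\end{theorem}

The corresponding bound in \cite{LS} has $\vol(M)\diam(M)$ in place of $\sqrt{\vol(M)}$. It is reached through two theorems on the Whitney Laplacian \cite[Theorems 1.5 and 1.6]{LS}, which we bypass.

\subsection{Relationship to earlier work}
We know of four earlier approaches to the upper bound.
\begin{itemize}
\item Lipnowski and Stern \cite{LS} build an approximate primitive of the eigenform on a fundamental domain and integrate by parts. They must then construct a domain with controlled boundary area and diameter. When $b_1(M)=1$ they also use curvature estimates for stable minimal surfaces. Rudd \cite{Rudd1} removed the dependence on $M_0$.

\item Boulanger and Courtois \cite{BC} work on general Riemannian manifolds. Their proof is the closest to ours, and the idea of attacking this problem by averaging over flow lines of the eigenform is theirs. Their main step is a probabilistic construction, which glues many long random trajectories into one null-homologous curve approximating the form.

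\item Zung \cite[Theorem 3.4]{Zung} proves a two-sided inequality in every degree by comparing the de Rham complex with the cochain complex of a triangulation. Currents are converted to chains by Federer--Fleming approximation.

\item Rudd \cite{Rudd2} gave the shortest previous proof. It relies on a result of weak KAM theory, the equality of the Lagrangian and Hamiltonian definitions of Ma\~n\'e's strict critical value \cite{CIPP}. That result supplies a loop on which the eigenform has a large period.
\end{itemize}

Here the loops are written down explicitly, and the identity they satisfy (Lemma \ref{average}) is a change of variables. Because it is exact, nothing has to be approximated or corrected. The proof of Theorem \ref{upper} uses only this identity and Stokes' theorem. The inequality of Theorem \ref{upperbetti} itself also follows from \cite{BC} or \cite{Rudd2} together with Lemma \ref{period}, and bounds like Theorem \ref{lower} are proved with triangulations in \cite{LS,Rudd1,Zung}. For these results our contribution is the proofs. Theorem \ref{normal} appears to be new.

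The devices we use are classical. Closing orbits by short paths goes back to Schwartzman \cite{Schwartzman} and Arnold \cite{Arnold}, and Polterovich \cite{Polterovich} averages over the same based loops to construct quasimorphisms. The passage from cochains to forms in \S\ref{sclsection} is Weil's \cite{Weil}, with a smoothing in the spirit of Gromov \cite{Gromov}. The use of random signs in \S\ref{applications} follows Salem and Zygmund \cite{SZ}.

\subsection{Outline}
\begin{itemize}
\item \S\ref{supnorms} records two textbook elliptic estimates.
\item \S\ref{flowlines} contains the whole proof of Theorem \ref{upper}.
\item \S\ref{betti} adds a step of linear algebra to prove Theorem \ref{upperbetti}.
\item \S\ref{sclsection} proves Theorem \ref{lower}.
\item \S\ref{applications} treats covers of a fixed manifold.
\item Appendix \ref{faces} matches the constants of \cite{LS}. It is not used elsewhere.
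\end{itemize}

\section{Sup norm estimates}\label{supnorms}
For $r>0$ there is a constant $S=S(n,r)$ such that every smooth form $\omega$ on a ball $B_{2r}\subset\IH^n$ satisfies, on the concentric ball $B_r$,
\begin{align}
\|\omega\|_{L^\infty(B_r)}&\leq S\sum_{j=0}^n\|\Delta^j\omega\|_{L^2(B_{2r})},\label{elliptic1}\\
\|\omega\|_{L^\infty(B_r)}&\leq S\left(\|\omega\|_{L^2(B_{2r})}+\|(d+d^\ast)\omega\|_{L^\infty(B_{2r})}\right).\label{elliptic2}
\end{align}
These are the interior estimates for $\Delta$ in $W^{2n,2}$ and for $d+d^\ast$ in $W^{1,p}$, $p>n$, followed by Sobolev embedding \cite[Chapters 5 and 13]{Taylor}. They apply to balls in $M$ when $2r\leq\inj(M)$. In particular, \eqref{defC} holds with $C=S(1+\lambda)^n$.

\section{Closing up flow lines to bound $\lambda_1^1(M)_{d^\ast}$ below}\label{flowlines}

\begin{lemma}\label{period}
Let $f$ be a 1-form on $M$, and let $c$ be a loop with $[c]=0$ and $|c|\leq L$. Then
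$$\int_cf\leq\big(1+R(L)\big)\,|c|\,\|df\|_\infty.$$
\end{lemma}

\begin{proof}
Let $c$ represent $\gamma$. Lift $c^m$ to a path in $\IH^n$ from $q_0$ to $\gamma^mq_0$, with polar coordinates $(r(t),\theta(t))$ about $q_0$. The geodesic cone from $q_0$ over this path has area
$$\int(\cosh r-1)\,|\theta'|\,dt\leq\int\sinh r\,|\theta'|\,dt\leq m|c|.$$
Its boundary in $M$ is $c^m$ minus the geodesic loop representing $\gamma^m$. If a surface $S$ bounds that geodesic loop, Stokes' theorem gives $m\int_cf\leq(m|c|+\mathrm{area}(S))\|df\|_\infty$. Hence $\int_cf\leq(|c|+\sArea(\gamma))\|df\|_\infty$. Finally $\sArea(\gamma)\leq R(L)|c|$, because $\ell(\gamma)\leq|c|\leq L$ and $\sArea(1)=0$.
\end{proof}

Now let $f$ be a coexact 1-form and let $\phi_t$ be the flow of the dual vector field. Since $d^\ast f=0$, this flow preserves volume. Let $\sigma_x$ be a shortest geodesic from $q_0$ to $x\in M$. It is unique and smooth in $x$ off the cut locus, a null set. Fix $T>0$ and define the loop
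$$c_x:=\sigma_x\cdot(\phi_tx)_{0\leq t\leq T}\cdot\sigma_{\phi_Tx}^{-1}.$$
Let $L_x$ be the length of its middle arc.

\begin{lemma}\label{average}
For every 1-form $\beta$ on $M$,
$$\int_M\left(\int_{c_x}\beta\right)dx=T\langle f,\beta\rangle_{L^2}.$$
Moreover, $\int_ML_x\,dx=T\|f\|_1$.
\end{lemma}

\begin{proof}
The function $b(x)=\int_{\sigma_x}\beta$ is bounded and measurable, and
$$\int_{c_x}\beta=b(x)-b(\phi_Tx)+\int_0^T\langle f,\beta\rangle(\phi_tx)\,dt,\qquad L_x=\int_0^T|f|(\phi_tx)\,dt.$$
Integrate over $M$ and use that each $\phi_t$ preserves volume.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Put $\delta=\diam(M)$. Cut the middle arc of $c_x$ into at most $1+L_x/\delta$ arcs of length at most $\delta$, and join $q_0$ to each cut point $y$ by $\sigma_y$. This writes the chain $c_x$ as a sum of at most $1+L_x/\delta$ loops of length at most $3\delta$. As $b_1(M)=0$, Lemma \ref{period} applies to each of them, so
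$$\int_{c_x}f\leq3\big(1+R(3\delta)\big)\|df\|_\infty\,(\delta+L_x).$$
Integrating over $M$ by Lemma \ref{average},
$$T\|f\|_2^2\leq3\big(1+R(3\delta)\big)\|df\|_\infty\big(\delta\,\vol(M)+T\|f\|_1\big).$$
Divide by $T$, let $T\to\infty$, and use $\|f\|_1\leq\sqrt{\vol(M)}\,\|f\|_2$. For every coexact $f$ we obtain
\begin{equation}\label{poincare1}
\|f\|_2\leq3\sqrt{\vol(M)}\,\big(1+R(3\delta)\big)\|df\|_\infty.
\end{equation}
Take $f\neq0$ with $\Delta f=\lambda f$. Then $\Delta df=\lambda\,df$, so $\|df\|_\infty\leq C\|df\|_2=C\sqrt\lambda\,\|f\|_2$, and the theorem follows.
\end{proof}

\section{Flow lines and homology when $b_1(M)>0$}\label{betti}
The loops $c_x$ need no longer bound. However, their homology classes average to zero, and this is enough.

\begin{proof}[Proof of Theorem \ref{upperbetti}]
We may assume $R(\infty)<\infty$. Let $f$ be coexact, put $K=(1+R(\infty))\|df\|_\infty$, and set
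$$E(c):=\int_cf-K|c|.$$
Then $E$ is additive under concatenation of loops, and $E(c)\leq0$ whenever $[c]=0$, by Lemma \ref{period}. We claim that $\int_ME(c_x)\,dx\leq0$.

Suppose not. The loops $c_x$ have bounded length, so $[c_x]$ takes finitely many values. Let $a_1,\ldots,a_k$ be the values taken on sets of positive volume, and let $t_1,\ldots,t_k$ be these volumes. In the $i$th set, choose a point $x_i$ at which $E(c_x)$ is at least its mean over that set. Then
$$\sum_it_ia_i=0\qquad\text{and}\qquad\sum_it_iE(c_{x_i})>0.$$
The first relation holds by Lemma \ref{average}, because $f$ is orthogonal to every closed form $\beta$. The $a_i$ are rational, so the rational solutions $(t_i)$ of that relation are dense among the real ones. Perturbing and clearing denominators, we may therefore take the $t_i$ to be positive integers while keeping both relations. The loop $c=c_{x_1}^{t_1}\cdots c_{x_k}^{t_k}$ then has $[c]=0$ and $E(c)>0$, a contradiction.

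By the claim and Lemma \ref{average},
$$T\|f\|_2^2\leq K\big(2\,\diam(M)\vol(M)+T\|f\|_1\big).$$
Letting $T\to\infty$ as before gives
\begin{equation}\label{poincare2}
\|f\|_2\leq\sqrt{\vol(M)}\,\big(1+R(\infty)\big)\|df\|_\infty.
\end{equation}
Apply this to a coexact $\lambda$-eigenform.
\end{proof}

\section{The de Rham spectral gap controls stable commutator length}\label{sclsection}
We use Bavard duality \cite{Bavard}, \cite[Theorem 2.70]{Calegari}. It states that if a power of $\gamma$ lies in $[\Gamma,\Gamma]$, then $2\,\scl(\gamma)$ is the supremum of $\psi(\gamma)$ over all $\psi:\Gamma\to\IR$ satisfying
\begin{equation}\label{quasimorphism}
\psi(g^m)=m\psi(g),\qquad|\psi(gh)-\psi(g)-\psi(h)|\leq1\qquad(g,h\in\Gamma,\ m\in\mathbb Z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{lower}]
Fix a smooth kernel $\kappa(x,y)\geq0$ on $\IH^n$ which depends only on $d(x,y)$, vanishes for $d(x,y)\geq1$, and has $\int\kappa(x,y)\,dy=1$. Let $F$ be any bounded measurable fundamental domain for $\Gamma$, and put $\chi_g(x)=\int_{gF}\kappa(x,y)\,dy$. The $\chi_g$ form a smooth, locally finite partition of unity, with $\chi_{hg}(hx)=\chi_g(x)$ and
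$$\sum_g|d\chi_g|\leq a:=\int|d_x\kappa(x,y)|\,dy.$$
The constant $a$ depends only on $n$.

Given $\psi$ as in \eqref{quasimorphism}, define
$$u=\sum_h\psi(h)\chi_h,\qquad\beta=\sum_{g,h}\psi(g^{-1}h)\,\chi_g\,d\chi_h.$$
The form $\beta$ is $\Gamma$-invariant, so it descends to $M$. Since $\sum\chi_g=1$ and $\sum d\chi_h=0$,
$$\beta-du=\sum_{g,h}\big(\psi(g)+\psi(g^{-1}h)-\psi(h)\big)\chi_g\,d\chi_h.$$
The coefficients lie in $[-1,1]$. Hence $|\beta-du|\leq a$, and differentiating the identity gives $|d\beta|\leq a^2$.

Let $\gamma^\ast\subset M$ be the closed geodesic of $\gamma$, and let $x$ lie on the axis of $\gamma$. The number $u(\gamma^mx)=\sum_h\psi(\gamma^mh)\chi_h(x)$ is within $1$ of $m\psi(\gamma)+u(x)$. Integrate $\beta-du$ along the axis from $x$ to $\gamma^mx$, divide by $m$, and let $m\to\infty$. This gives
$$\psi(\gamma)\leq a\,\ell(\gamma)+\int_{\gamma^\ast}\beta.$$
As $[\gamma]=0$, we may replace $\beta$ in this integral by its coexact part $\beta'$. We have $d\beta'=d\beta$ and $d^\ast\beta'=0$, and
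$$\|\beta'\|_2\leq\|d\beta\|_2/\sqrt\lambda\leq a^2\sqrt{\vol(M)/\lambda}.$$
Bounding $\|\beta'\|_\infty$ by \eqref{elliptic2}, we conclude that
$$\psi(\gamma)\leq\ell(\gamma)\left(a+Sa^2\big(1+\sqrt{\vol(M)/\lambda}\big)\right).$$
Take the supremum over $\psi$.
\end{proof}

\section{Applications}\label{applications}
In this section $M$ is a finite cover of a closed hyperbolic manifold $M_0$, and $A_{M_0}$ denotes a constant depending only on $M_0$. We have $\inj(M)\geq\inj(M_0)$. Also $\lambda\leq\lambda_1^1(M_0)_{d^\ast}$, since coexact eigenforms pull back. So we may take $2r=\inj(M_0)$ in \S\ref{supnorms}, and then $B$ and $C=S(1+\lambda)^n$ are bounded in terms of $M_0$.

\subsection{Two-sided bounds for arbitrary covers}
\begin{corollary}
For every finite cover $M$ of $M_0$,
$$\frac{1+R(\infty)}{A_{M_0}\sqrt{\vol(M)}}\leq\frac1{\sqrt\lambda}\leq A_{M_0}\sqrt{\vol(M)}\,\big(1+R(\infty)\big).$$
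\end{corollary}

\begin{proof}
The right inequality is Theorem \ref{upperbetti}. If $\gamma^m$ is a product of $g\geq1$ commutators, its geodesic loop bounds a surface made of $4g-1$ geodesic triangles, each of area at most $\pi$. Thus $\sArea\leq4\pi\,\scl$. The left inequality now follows from Theorem \ref{lower}, because $\vol(M)/\lambda$ is bounded below in terms of $M_0$.
\end{proof}

This contains the equivalence stated in \cite[\S1.1]{LS}: in a family of covers, polynomial bounds in $\vol(M)$ for $1/\lambda$ and for $R(\infty)$ imply each other.

\subsection{Removing the volume factor for normal covers}
\begin{theorem}\label{normal}
Let $M\to M_0$ be a normal cover of degree $N$. Then Theorems \ref{upper} and \ref{upperbetti} hold with $A_{M_0}\sqrt{\log 2N}$ in place of $C\sqrt{\vol(M)}$. In particular, if $b_1(M)=0$, then \eqref{printed} holds with $V=\vol(M)$, $D=3\,\diam(M)$ and a constant $C$ depending only on $M_0$.
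\end{theorem}

\begin{proof}
By \eqref{poincare1} and \eqref{poincare2}, it suffices to find a coexact $\lambda$-eigenform $f\neq0$ with
\begin{equation}\label{flat}
\sqrt{\vol(M)}\,\|df\|_\infty\leq A_{M_0}\sqrt{\log2N}\,\sqrt\lambda\,\|f\|_2.
\end{equation}
Let $f_1,\ldots,f_k$ be an orthonormal basis of the coexact $\lambda$-eigenspace. The function $\sum_i|df_i|^2$ has integral $k\lambda$. It does not depend on the basis, so it is invariant under deck transformations. A ball of radius $2r$ has $N$ disjoint deck translates, so the integral of this function over such a ball is at most $k\lambda/N$.

Cover $M_0$ by $b$ balls of radius $r$, and lift them to $bN$ balls $B_r(y_j)$ covering $M$. Let $f=\sum_i\epsilon_if_i$, with independent uniform signs $\epsilon_i$. Then $\|f\|_2^2=k$. Khintchine's inequality \cite{Haagerup} states that
$$\mathbb E\,\Big|\sum_i\epsilon_iv_i\Big|^p\leq\Big(p\sum_i|v_i|^2\Big)^{p/2}\qquad(p\geq2)$$
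for real $v_i$, and Minkowski's inequality extends it to vectors in a Hilbert space. Therefore
$$\mathbb E\sum_j\|df\|_{L^2(B_{2r}(y_j))}^p\leq bN\,(pk\lambda/N)^{p/2}.$$
Take $p=2+\log(bN)$. For some choice of signs, every norm on the left is at most $e\sqrt{pk\lambda/N}$. By \eqref{elliptic1}, $\|df\|_\infty\leq eC\sqrt{p/N}\,\sqrt\lambda\,\|f\|_2$. This gives \eqref{flat}, as $\vol(M)=N\vol(M_0)$.

Finally, $M$ is the image of a ball of radius $\diam(M)$ in $\IH^n$, so $\log2N=O_{M_0}(\diam(M))$. Hence $\sqrt{\log2N}=O_{M_0}(\min\{V,D\})$, and \eqref{printed} follows on enlarging $C$.
\end{proof}

\appendix
\section{Recovering the constants $V$ and $D$}\label{faces}
Let $F\subset\IH^n$ be a compact polyhedral fundamental domain, not necessarily convex, whose faces are paired by $\gamma_1,\ldots,\gamma_J\in\Gamma$. Both kinds of domain used in \cite{LS} are of this form, and the constants there are $V=\vol(\partial F)$ and $D=\max_j\ell(\gamma_j)$. They appear when we let $T\to0$ in Lemma \ref{average}. In this limit the lemma becomes essentially the integration by parts of \cite{LS}.

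\begin{proposition}
If $b_1(M)=0$, then $\frac1{\sqrt\lambda}\leq C^2V\big(2\pi+D\cdot R(D)\big)$ for these $V$ and $D$. In particular, \eqref{LSbound} holds.
\end{proposition}

\begin{proof}
Let $f\neq0$ be a coexact $\lambda$-eigenform, and lift its flow to $\IH^n$. Identify $M$ with $F$ up to a null set, and now take $\sigma_x$ to be the geodesic in $\IH^n$ from $q_0$ to $x\in F$. The proof of Lemma \ref{average} is unchanged. For almost every $x$, the loop $c_x$ represents the element $g_x$ with $\phi_Tx\in g_xF$.

If $g_x=1$, then $c_x$ bounds the cone over its middle arc, so $\int_{c_x}f\leq L_x\|df\|_\infty$. In general, the cone over a geodesic segment is a triangle of area at most $\pi$, so the proof of Lemma \ref{period} gives
$$\int_{c_x}f\leq\big(L_x+2\pi+\sArea(g_x)\big)\|df\|_\infty.$$

The points with $g_x\neq1$ leave $F$ by time $T$. If $\nu$ is the outward normal, their volume is therefore at most $T\int_{\partial F}\max\{f(\nu),0\}$. This is at most $\frac12TV\|f\|_\infty$, because $\int_{\partial F}f(\nu)=0$. For small $T$, the middle arc meets at most one face of the tiling unless $x$ lies within $O(T)$ of the boundary of a face. These exceptional points have volume $O(T^2)$ and bounded periods $\int_{c_x}f$. At all other points, $g_x$ is $1$ or some $\gamma_j^{\pm1}$, so $\sArea(g_x)\leq D\cdot R(D)$. Integrate over $x$, divide by $T$, and let $T\to0$:
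$$\|f\|_2^2\leq\|df\|_\infty\Big(\|f\|_1+\tfrac12V\|f\|_\infty\big(2\pi+D\cdot R(D)\big)\Big).$$
By \eqref{defC},
$$\frac1{\sqrt\lambda}\leq C\sqrt{\vol(M)}+\tfrac12C^2V\big(2\pi+D\cdot R(D)\big).$$
A unit radial vector field on $\IH^n$ has divergence $(n-1)\coth r\geq1$, so $\vol(M)\leq V$ by the divergence theorem. Thus $C\sqrt{\vol(M)}\leq C^2\vol(M)\leq C^2V$, which completes the proof.
\end{proof}

\end{document}
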